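\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\title{Speed limit for universal gates in fixed-frequency superconducting qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast two qubits with fixed detuning $\delta$ and fixed linear
coupling $g$ can perform gates when their Rabi frequencies are limited to
$A_1$ and $A_2$. In the two-level rotating-wave model we prove a lower bound
for every waveform and every coupling strength. We match it at weak coupling,
up to a time independent of $g$, by irradiating both qubits at one frequency.
If $S=A_1+A_2\geq\delta$, every two-qubit gate can then be performed exactly
in time $3\pi(S^2+\delta^2)/(8gS^2)$, and \textsc{SWAP} requires this time. We
also find the minimal \textsc{CNOT} time at all amplitudes. For equal
amplitudes of at least $\delta/2$ we find the minimal time on an open set of
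gates, and for any equal amplitudes we determine it for all gates within a
factor $5/4$. At the amplitudes of the FLICFORQ protocol, the \textsc{CNOT}
and \textsc{SWAP} times are halved.
\end{abstract}
\maketitle

Superconducting qubits joined by a fixed reactance can be entangled with
microwaves alone, without leaving the bias point at which they are best
protected from noise. Rigetti and Devoret showed this with their FLICFORQ
protocol, in which each qubit is driven at its own Larmor
frequency\cite{RD}. Off-resonant double resonance\cite{AN}, cross
resonance\cite{CR}, simultaneous cross resonance in both directions\cite{CCR}
and Stark-induced conditional phases\cite{Stark} have followed, and
experiments now provide native exchange and \textsc{SWAP} gates on such
circuits\cite{Poletto,Nguyen,Wei,Machino}. In each scheme the available drive
amplitude limits the gate speed, and therefore sets a floor on the error due to
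decoherence.

The shortest possible gate time is known when one-qubit rotations are
instantaneous\cite{KBG,VHC}, and the AshN scheme reaches it for qubits tuned
to the same frequency\cite{AshN}. At finite amplitude, speed limits have been
explored by numerical pulse optimization\cite{Numerics}, or estimated for
particular gates\cite{Nesterov,Machino}. We know of no published bound that
covers all waveforms on both qubits and is matched by a protocol when the Rabi
frequencies are comparable to the detuning. In this Letter, we derive such a
bound. The pulses that reach it belong to the common-frequency family of
Refs.~\cite{Stark,Wei}. Our contribution is the bound, the choice of
parameters that saturates it, and the proof that the resulting gates can be
made exact.

Our strategy rests on the freedom to choose which operators are called
``one-qubit'' operators. In the bare basis, the interaction is the static
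coupling. In the eigenbasis of the idle circuit, it is the cross-resonance
term, proportional to the drives. In a basis partway between the two, it is a
mixture that can be smaller than either. The known limit for instantaneous
rotations applies in each of these bases, and the best basis turns out to give
a limit that a constant pulse attains.

We consider two qubits with Larmor frequencies $\omega_1$ and
$\omega_2=\omega_1-\delta$, where $\delta>0$. In the frame rotating at their
mean frequency, and in the rotating wave approximation, the Hamiltonian
($\hbar=1$) is
\begin{align}
\mathcal{H}={}&\frac{\delta}{4}(Z_1-Z_2)+gV
+\frac12\sum_{j=1,2}\boldsymbol{\Omega}_j(t)\cdot\boldsymbol{\sigma}_j,
\label{H}\\
V={}&X_1X_2+Y_1Y_2,\nonumber
\end{align}
where $\boldsymbol{\sigma}_j=(X_j,Y_j,Z_j)$ are Pauli matrices. In the notation
of Ref.~\cite{RD}, $g=\omega^{xx}/4$. The drives $\boldsymbol{\Omega}_j(t)$ are
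arbitrary piecewise continuous vectors in the $xy$ plane with
$|\boldsymbol{\Omega}_j|\leq A_j$, where $A_j>0$. Any number of tones and any
modulation are thus allowed. The computational basis is the eigenbasis of the
idle circuit. We write $T(U)$ for the infimum of the times in which such drives
produce the gate $U$ exactly, up to a global phase.

Every gate can be written as\cite{KBG,Weyl}
\begin{equation}
U=Ke^{-i(c_1X_1X_2+c_2Y_1Y_2+c_3Z_1Z_2)}K',
\label{KAK}
\end{equation}
where $K$ and $K'$ are local, i.e.\ products of one-qubit gates. The vector
$\mathbf{c}$ is unique up to permutations, sign changes of two components, and
shifts of a component by $\pi/2$. We choose $\pi/4\geq c_1\geq c_2\geq|c_3|$.
Thus \textsc{CNOT} has $\mathbf{c}=(\pi/4,0,0)$ and \textsc{SWAP} has
$\mathbf{c}=(\pi/4,\pi/4,\pi/4)$. For $k=1,2,3$, let $\|\cdot\|_k$ denote the
sum of the $k$ largest absolute components of a vector, or of the $k$ largest
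singular values of a matrix, and set $\ell_k(U)=\|\mathbf{c}\|_k$.

To state the speed limit, take $0\leq\lambda\leq1$, put $p=1-\lambda$ and
$a_j=\lambda A_j/\delta$, and define
\begin{align}
\mu_1&=\tfrac12\sqrt{p^2+(a_1+a_2)^2}+\tfrac12\sqrt{p^2+(a_1-a_2)^2},\nonumber\\
\mu_2&=\sqrt{p^2+a_1^2}+\sqrt{p^2+a_2^2},\label{mu}\\
\mu_3&=p+\sqrt{p^2+(a_1+a_2)^2}.\nonumber
\end{align}
With $r_k=\min_\lambda\mu_k$, we will prove that for every $g>0$ and every gate
\begin{equation}
\ell_k(U)\leq g\,r_k\,T(U)+4g/\delta,\qquad k=1,2,3.
\label{bound}
\end{equation}
We will also show how closely this can be approached. Below, $O(1)$ denotes a
time that stays bounded, uniformly in $U$, as $g\rightarrow0$ at fixed
$\delta$, $A_1$ and $A_2$.

(i) If $S=A_1+A_2\geq\delta$, both $T(\text{\textsc{SWAP}})$ and the worst case
over all gates are given by
\begin{equation}
\sup_UT(U)=\frac{3\pi}{8g}\,\frac{S^2+\delta^2}{S^2}+O(1).
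\label{swap}
\end{equation}

(ii) For all amplitudes, a controlled rotation ($c_2=c_3=0$) takes the time
$T(U)=c_1/(gr_1)+O(1)$, and
\begin{equation}
r_1=\max_\nu\prod_{j=1,2}\frac{A_j}{\sqrt{A_j^2+(\omega_j-\nu)^2}}.
\label{cnot}
\end{equation}

(iii) If $A_1=A_2=A\geq\delta/2$, every gate with $c_2\leq c_1/2$ or
$|c_3|\geq(c_1+c_2)/3$ takes the time
\begin{equation}
T(U)=\frac{4A^2+\delta^2}{4A^2g}
\max\Big\{c_1,\frac{c_1+c_2+|c_3|}{2}\Big\}+O(1).
\label{cone}
\end{equation}
This covers \textsc{CNOT}, \textsc{SWAP}, $\sqrt{\text{\textsc{SWAP}}}$ and the
B gate\cite{Bgate}.

(iv) For any equal amplitudes and any gate, $T(U)$ is at most $5/4$ times the
lower bound (\ref{bound}), plus $O(1)$.

The protocol is most simply described in terms of dressed qubits. Let qubit $j$
receive a tone of amplitude $A_j$ and frequency $\nu_j$. Define
$d_j=\omega_j-\nu_j$, $h_j=(A_j^2+d_j^2)^{1/2}$, and an angle $0<\theta_j<\pi$
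by $\cot\theta_j=d_j/A_j$. In the frame of the tone the one-qubit Hamiltonian
is $h_jZ_j'/2$, where
\begin{equation}
\begin{split}
X_j&=\sin\theta_j\,Z_j'+\cos\theta_j\,X_j',\qquad Y_j=Y_j',\\
Z_j&=\cos\theta_j\,Z_j'-\sin\theta_j\,X_j'.
\end{split}
\label{axes}
\end{equation}
In the interaction picture of the uncoupled driven qubits, the raising operator
$\sigma_j^+=(X_j+iY_j)/2$ becomes
\begin{align}
e^{i\nu_jt}\Big[\tfrac12\sin\theta_j\,Z_j'
&+\cos^2\tfrac{\theta_j}{2}\,e^{ih_jt}\sigma_j'^{+}\nonumber\\
&-\sin^2\tfrac{\theta_j}{2}\,e^{-ih_jt}\sigma_j'^{-}\Big].
\label{triplet}
\end{align}
Each qubit therefore has three lines, at $\nu_j$ and $\nu_j\pm h_j$. The time
average $\bar V$ of $V=2(\sigma_1^+\sigma_2^-+\sigma_1^-\sigma_2^+)$ has one
term for each coincidence between lines of the two qubits.

Only this average matters to leading order. The integral
$F(t)=\int_0^t(V-\bar V)\,dt'$ is bounded, and the interaction-picture
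propagator $U_I$ satisfies
\[
\frac{d}{dt}\big[(1+igF)U_I\big]=-ig\bar V\,(1+igF)U_I+O(g^2).
\]
Hence $U_I=e^{-igt\bar V}+O(g)$ for times $t=O(1/g)$. Local rotations bring
$\bar V$ to the form $\rho_1X_1X_2+\rho_2Y_1Y_2+\rho_3Z_1Z_2$, and we call
$\boldsymbol{\rho}$ the rate vector of the pulse. FLICFORQ has
$\theta_1=\theta_2=\pi/2$ and makes one pair of sidebands coincide, which gives
$\boldsymbol{\rho}=(\frac14,\frac14,0)$.

Now let both qubits receive the same frequency $\nu$, in phase, so that
$d_1-d_2=\delta$. The central lines always coincide, and they contribute
$\sin\theta_1\sin\theta_2\,Z_1'Z_2'$. If we choose $\nu$ so that
$d_1+d_2=(A_2^2-A_1^2)/\delta$, then $h_1=h_2\equiv h$ and all three lines
coincide at once. Equation (\ref{triplet}) then gives
\begin{equation}
\bar V=\sin\theta_1\sin\theta_2\,Z_1'Z_2'
+\frac{1+\cos\theta_1\cos\theta_2}{2}(X_1'X_2'+Y_1'Y_2').
\label{xxz}
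\end{equation}
Since $S=h(\sin\theta_1+\sin\theta_2)$ and
$\delta=h(\cos\theta_1-\cos\theta_2)$, we have
$\tan[(\theta_2-\theta_1)/2]=\delta/S$, and so
\begin{equation}
\|\boldsymbol{\rho}\|_3=1+\cos(\theta_2-\theta_1)=\frac{2S^2}{S^2+\delta^2}.
\label{rho3}
\end{equation}
For equal amplitudes the tone lies midway between the Larmor frequencies.
Writing $\xi=A/\delta$, we obtain
\begin{equation}
\boldsymbol{\rho}=r\,(1,\tfrac12,\tfrac12),\qquad r=\frac{4\xi^2}{1+4\xi^2}.
\label{mid}
\end{equation}

Arbitrary gates are assembled from such pulses by time sharing, as in
Ref.~\cite{VHC}. Local gates permute the components of $\boldsymbol{\rho}$ and
reverse any two of their signs. Reversing $\boldsymbol{\Omega}_2$ is equivalent
to conjugating by $Z_2$ and reversing $g$, so $-\boldsymbol{\rho}$ is available
too. If $\|\mathbf{c}\|_k\leq\tau\|\boldsymbol{\rho}\|_k$ for $k=1,2,3$, then
$\mathbf{c}/\tau$ is a convex combination of signed permutations of
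$\boldsymbol{\rho}$\cite{MO}, and by Carath\'eodory's theorem four of them
suffice. The corresponding exponentials commute. At most four pulses, of total
length $\tau/g$ and interleaved with local gates, therefore give $U$ with an
error $O(g)$. The difference between the bare and computational bases is also
$O(g)$.

We must still perform the local gates with the coupling on, and remove the
remaining error. Both tasks are covered by the following statement.
\emph{For each $C$ there are $g_0$ and $t_0$ such that, for $0<g<g_0$, every
gate within distance $Cg$ of a local gate can be produced exactly in a time at
most $t_0$.}

To prove it, let $\mathcal{K}$ be the group of local gates and $\mathcal{P}$
the nine-dimensional space spanned by the $\sigma_1^a\sigma_2^b$. A gate near
$\mathcal{K}$ can be written uniquely as $e^{-igE}K$, with $gE\in\mathcal{P}$
small and $K\in\mathcal{K}$. Consider a fixed sequence of constant drives. The
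product $gE$ is smooth in $g$ and in the durations, and it vanishes at $g=0$.
So $(E,K)$ is smooth down to $g=0$, where it obeys
\[
\dot K=-i\mathcal{H}_0K,\qquad\dot E=-i[\mathcal{H}_0,E]+V,
\]
with $\mathcal{H}_0$ the Hamiltonian (\ref{H}) at $g=0$. This is a
right-invariant system on the semidirect product
$\mathcal{P}\rtimes\mathcal{K}$.

Differences between its generators give $X_j$ and $Y_j$, which generate the
Lie algebra of $\mathcal{K}$. Subtracting $\mathcal{H}_0$ then gives $V$, and
hence all of $\mathcal{P}$, on which $\mathcal{K}$ acts irreducibly. A theorem
of Bonnard \textit{et al.}\cite{BJKS} states that when a compact connected
group acts linearly with no nonzero fixed vector, a right-invariant system on
the semidirect product reaches every element if it generates the Lie algebra.
Every $(E,K)$ is thus reachable at $g=0$.

By Krener's theorem\cite{Krener}, the same Lie algebra condition provides a
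sequence of constant drives whose end point depends on the (positive) durations
with full rank. Appending a further fixed sequence moves this end point to any
prescribed $(E,K)$ and preserves the rank. The implicit function theorem then
shows that a fixed neighborhood of $(E,K)$ is reached exactly, in bounded time,
for all small $g$. Finitely many such neighborhoods cover any compact set of
pairs $(E,K)$, which proves the statement. We conclude that for each available
rate vector
\begin{equation}
T(U)\leq\frac1g\max_k\frac{\ell_k(U)}{\|\boldsymbol{\rho}\|_k}+O(1).
\label{upper}
\end{equation}

Could a shaped or multi-tone pulse do better? We start from an inequality that
underlies the limits of Refs.~\cite{KBG,VHC,CHN}. \emph{Under a Hamiltonian
consisting of arbitrary one-qubit terms plus
$\sum_{ab}N_{ab}\sigma_1^a\sigma_2^b$, the quantity $\ell_k$ grows at a rate of
at most $\|N\|_k$.}

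It is enough to check this for a constant Hamiltonian $H$, since the general
case follows by piecewise constant approximation. Near any instant, the factors
in Eq.~(\ref{KAK}) can be chosen analytic in time, if we drop the ordering
convention on $\mathbf{c}$\cite{note1}. Call the middle factor $e^{-iD}$.
Differentiation gives
\[
K^\dagger HK=iK^\dagger\dot K+\dot D+e^{-iD}\,i\dot K'K'^\dagger\,e^{iD}.
\]
We take the trace against $\sigma_1^a\sigma_2^a$, which commutes with $D$ and
is orthogonal to all one-qubit operators. This leaves
$\dot c_a=(R_1^TNR_2)_{aa}$, where $R_1$ and $R_2$ are the rotations induced by
$K$. The $k$ largest absolute diagonal entries of a matrix sum to at most its
$k$ largest singular values\cite{MO}, so $\|\dot{\mathbf{c}}\|_k\leq\|N\|_k$.
Finally, $\ell_k$ is the distance from $\mathbf{c}$ to the lattice
$(\pi/2)\mathbb{Z}^3$ in the norm $\|\cdot\|_k$, so it cannot change faster.

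Applied directly to Eq.~(\ref{H}), this inequality takes no account of the
detuning or of the amplitude limits. We therefore apply it after the fixed
change of basis
\begin{equation}
W(\vartheta)=\exp[i\vartheta(Y_1X_2-X_1Y_2)/2].
\label{W}
\end{equation}
Let $\Delta=(\delta^2+16g^2)^{1/2}$ and $\tan2\vartheta_0=4g/\delta$, with
$0<\vartheta_0<\pi/4$. The value $\vartheta=\vartheta_0$ is the
Schrieffer--Wolff rotation\cite{SW} to the computational basis. We keep
$\vartheta\in[0,\vartheta_0]$ as a variational parameter\cite{note2}. The two
terms in the exponent commute, and one finds exactly
\begin{align}
W\mathcal{H}W^\dagger={}&\frac{\Delta}{4}\cos2(\vartheta_0-\vartheta)\,(Z_1-Z_2)+PV
\nonumber\\
&+\frac{\cos\vartheta}{2}\,(\boldsymbol{\Omega}_1\cdot\boldsymbol{\sigma}_1
+\boldsymbol{\Omega}_2\cdot\boldsymbol{\sigma}_2)\label{HW}\\
&+\frac{\sin\vartheta}{2}\,(Z_1\,\boldsymbol{\Omega}_1\cdot\boldsymbol{\sigma}_2
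-\boldsymbol{\Omega}_2\cdot\boldsymbol{\sigma}_1\,Z_2),\nonumber
\end{align}
where $P=g\cos2\vartheta-(\delta/4)\sin2\vartheta$.

As $\vartheta$ goes from $0$ to $\vartheta_0$, $P$ decreases from $g$ to $0$.
Given $\lambda$, choose $\vartheta$ so that $P=(1-\lambda)g$. Then
\[
\lambda g=g-P=\frac{\Delta}{2}\sin\vartheta\,\cos(2\vartheta_0-\vartheta)
\geq\frac{\delta}{2}\sin\vartheta.
\]
At every instant, and for every waveform, the interaction in Eq.~(\ref{HW})
therefore has the matrix
\begin{equation}
\frac{N}{g}=\begin{pmatrix}p&0&b_{2x}\\0&p&b_{2y}\\b_{1x}&b_{1y}&0\end{pmatrix},
\qquad|\mathbf{b}_j|\leq a_j.
\label{N}
\end{equation}

We now check that $\|N\|_k\leq g\mu_k$. For $k=1$, split two unit vectors
$\mathbf{u}$ and $\mathbf{v}$ into transverse and $z$ parts. Then
\begin{equation}
\frac{\mathbf{u}^TN\mathbf{v}}{g}\leq(|u_\perp|,|u_z|)\,B
\begin{pmatrix}|v_\perp|\\|v_z|\end{pmatrix},\quad
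B=\begin{pmatrix}p&a_2\\a_1&0\end{pmatrix},
\label{B}
\end{equation}
and the largest singular value of $B$ is $\mu_1$.

For $k=2$, let $s_1\geq s_2\geq s_3$ be the singular values of $N/g$, and put
$w_j^2=p^2+|\mathbf{b}_j|^2$. Summing the squared entries gives
$\sum_is_i^2=w_1^2+w_2^2$. Summing the squared $2\times2$ minors gives
$\sum_{i<j}s_i^2s_j^2=w_1^2w_2^2$. Hence $s_1+s_2\leq w_1+w_2\leq\mu_2$.

For $k=3$, the norm is the maximum of $\mathrm{Tr}\,R^TN$ over orthogonal
matrices $R$. The transverse $2\times2$ block of $R$ has singular values $1$
and $|R_{zz}|$, so
\[
\frac{\mathrm{Tr}\,R^TN}{g}\leq p(1+|R_{zz}|)+(a_1+a_2)\sqrt{1-R_{zz}^2}\leq\mu_3,
\]
where the last step is the Cauchy--Schwarz inequality.

The gate in the computational basis is
$W(\epsilon)U_\vartheta W(\epsilon)^\dagger$, where $U_\vartheta$ is the
propagator of Eq.~(\ref{HW}) and $\epsilon=\vartheta_0-\vartheta\leq2g/\delta$.
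The generator of $W$ has singular values $(\frac12,\frac12,0)$, so each of the
two factors adds at most $\epsilon$ to $\ell_k$. Thus
$\ell_k\leq g\mu_kT+2\epsilon$, and minimizing over $\lambda$ proves
Eq.~(\ref{bound}). No expansion in $g$ or in the drives has been used. When the
minimum lies at $\lambda=1$, we have $\epsilon=0$ and the term $4g/\delta$ can
be dropped.

It remains to compare the two bounds. Each $\mu_k$ is convex in $\lambda$. For
$S\geq\delta$ the derivative of $\mu_3$ vanishes at
$\lambda=2\delta^2/(S^2+\delta^2)$, and for $S\leq\delta$ its minimum is at
$\lambda=1$. This gives
\begin{equation}
r_3=\begin{cases}2S^2/(S^2+\delta^2),&S\geq\delta,\\ S/\delta,&S\leq\delta.\end{cases}
\label{r3}
\end{equation}
For $S\geq\delta$ this is precisely the rate (\ref{rho3}). Every gate has
$\ell_k\leq k\pi/4$, while
$\|\boldsymbol{\rho}\|_k\geq k\|\boldsymbol{\rho}\|_3/3$. Equation
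(\ref{upper}) therefore gives $T(U)\leq3\pi/(4gr_3)+O(1)$ for all $U$. Equation
(\ref{bound}) with $k=3$ gives the reverse inequality for \textsc{SWAP}, which
proves (i). The threshold $S=\delta$ is the FLICFORQ resonance condition.

For equal amplitudes $\mu_3=2\mu_1$, and $\mu_2$ is minimized at
$\lambda=1/(1+\xi^2)$, so that
\begin{equation}
r_1=\frac{r_3}{2}=\begin{cases}\xi,&\xi\leq\frac12,\\ r,&\xi\geq\frac12,\end{cases}
\qquad r_2=\frac{2\xi}{\sqrt{1+\xi^2}}.
\label{equal}
\end{equation}
For $\xi\geq\frac12$ the rate vector (\ref{mid}) saturates both $r_1$ and
$r_3$. The bounds then agree whenever $k=2$ does not set the maximum in
Eq.~(\ref{upper}), that is, whenever
$\ell_2\leq\frac32\max\{\ell_1,\ell_3/2\}$. This is the condition in (iii).

To prove (ii), take $u=(\sin\theta_1,\cos\theta_1)$ and
$v=(\sin\theta_2,-\cos\theta_2)$, and set $d_j=A_j\cot\theta_j$. Equation
(\ref{B}) gives
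\begin{equation}
u^TBv=\sin\theta_1\sin\theta_2\Big[1+\frac{\lambda}{\delta}(d_1-d_2-\delta)\Big].
\label{dual}
\end{equation}
For a common tone the bracket equals $1$, so
$\sin\theta_1\sin\theta_2\leq r_1$. We need a tone that gives equality.

The minimum of $\mu_1$ is not at $\lambda=0$, where the slope is $-1$. Suppose
it lies inside $(0,1)$. There $B^TB$ has positive entries, so the top singular
value is simple and its singular vectors $u$ and $v$ are positive. The
stationarity condition $u^T(dB/d\lambda)v=0$ reads $d_1-d_2=\delta$. These
vectors thus describe a common tone, and it has
$\sin\theta_1\sin\theta_2=r_1$.

The slope of $\mu_1$ at $\lambda=1$ is $\max_jA_j/\delta>0$ for unequal
amplitudes and $\xi-\frac12$ for equal ones. The only remaining case is
therefore $A_1=A_2=A\leq\delta/2$. Here we choose the tone
\begin{equation}
\nu=\frac{\omega_1+\omega_2}{2}\pm\sqrt{\frac{\delta^2}{4}-A^2},
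\label{tone}
\end{equation}
for which $d_1d_2=-A^2$, $h_1h_2=A\delta$ and
$\sin\theta_1\sin\theta_2=\xi=r_1$. This establishes Eq.~(\ref{cnot}). In each
case $\|\boldsymbol{\rho}\|_1\geq r_1$, so Eqs.~(\ref{upper}) and (\ref{bound})
give (ii).

For (iv) we need a pulse with $r_k/\|\boldsymbol{\rho}\|_k\leq5/4$ for all $k$.
We use three ranges of $\xi$, and borrow two known schemes, whose rates follow
from Eq.~(\ref{triplet}). Both have $\boldsymbol{\rho}=\rho_0(1,1,0)$, so that
by Eq.~(\ref{equal}) the largest ratio is $r_1/\rho_0$.

At weak drive we use cross resonance in both directions\cite{CCR}. Take
$d_1=-d_2$ and $\nu_2-\nu_1=h$, so that the central line of each qubit meets a
sideband of the other. With $\theta=\theta_1$, this requires
$\xi=\sin\theta/(2\cos\theta-1)$ and gives
$\rho_0=\sin\theta\cos^2(\theta/2)$. For $\xi\leq5/11$ we have
$\cos\theta\geq12/13$, so
\[
\frac{\rho_0}{r_1}=(2\cos\theta-1)\cos^2\frac{\theta}{2}\geq\frac{275}{338}>\frac45.
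\]
At strong drive we use off-resonant double resonance\cite{AN}, with $d_1=-d_2$
and $\nu_1-\nu_2=2h$. This gives $\rho_0=r^2$, and $r_1/\rho_0=1/r\leq5/4$ for
$\xi\geq1$.

For $5/11\leq\xi\leq1$ we use the midpoint tone (\ref{mid}). Its ratios for
$k=1$ and $k=3$ equal $r_1/r\leq221/220$. Its ratio for $k=2$ is
$(1+4\xi^2)/(3\xi\sqrt{1+\xi^2})$, which is at most $5/4$ when
$31\xi^4-97\xi^2+16\leq0$. This polynomial is convex in $\xi^2$ and negative at
both ends of the range, which completes the proof. The factor tends to $1$,
for all gates, both as $\xi\rightarrow0$ and as $\xi\rightarrow\infty$.

\begin{table}[t]
\caption{Leading-order gate times in units of $\pi/\omega^{xx}=\pi/4g$, at the
same amplitude limit $A$ on each qubit. Each scheme is credited with its best
time sharing, Eq.~(\ref{upper}). At $A=\delta/2$ the first row is FLICFORQ.
Cross resonance has $\|\boldsymbol{\rho}\|_k=\xi/\sqrt{1+\xi^2}$ and drives
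only one qubit, so it uses half the total power of the other schemes.}
\label{table}
\begin{ruledtabular}
\begin{tabular}{lcccc}
&\multicolumn{2}{c}{$A=\delta/2$}&\multicolumn{2}{c}{$A=\delta$}\\
&\textsc{CNOT}&\textsc{SWAP}&\textsc{CNOT}&\textsc{SWAP}\\
\hline
Double resonance\cite{RD,AN}&4&6&1.56&2.34\\
Cross resonance\cite{CR}&2.24&6.71&1.41&4.24\\
Two-way cross res.\cite{CCR}&2.54&3.81&1.85&2.78\\
Speed limit (attained)&2&3&1.25&1.875
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{table} compares these results with earlier schemes. At the FLICFORQ
amplitudes $A=\delta/2$, moving both tones to the mean Larmor frequency reduces
the \textsc{CNOT} time from $4\pi/\omega^{xx}$ to $2\pi/\omega^{xx}$, and the
\textsc{SWAP} time from $6\pi/\omega^{xx}$ to $3\pi/\omega^{xx}$. The minimum
lies at $\lambda=1$ here, so no pulse beats these times at any coupling
strength. The direct \textsc{SWAP} of Wei \textit{et al.}\cite{Wei}
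corresponds to Eq.~(\ref{xxz}) with $d_1=0$, $A_1=2\delta/\sqrt3$ and
$A_2=\delta/\sqrt3$. Equation (\ref{swap}) shows that it is optimal at those
amplitudes. It also shows that equal amplitudes give the same leading-order
speed with a peak amplitude that is $25\%$ lower.

For a discrete family of circuits, a single square pulse is exactly optimal at
finite coupling. Take $A_1=A_2=A$ and $\vartheta=\vartheta_0$, and write
$A_c=A\cos\vartheta_0$ and $A_s=A\sin\vartheta_0$. In Eq.~(\ref{HW}) we then
have $P=0$ and $\|N\|_1\leq A_s/2$. Any gate locally equivalent to
\textsc{CNOT} thus needs a time
\begin{equation}
T\geq\frac{\pi}{2A\sin\vartheta_0}.
\label{exactbound}
\end{equation}
Now apply a common tone whose detunings from the idle transition frequencies
satisfy $d_1-d_2=\Delta$ and $d_1d_2=-A_c^2$. Define the axes (\ref{axes}) with
$A_c$ in place of $A$. Then $\theta_2-\theta_1=\pi/2$, $h_1^2+h_2^2=\Delta^2$
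and $h_1h_2=A_c\Delta$. In the frame of the tone, Eq.~(\ref{HW}) becomes
\begin{equation}
\frac{A_s}{2}Z_1'Z_2'+L,\qquad L=\frac{h_1Z_1'+h_2Z_2'+A_sX_1'X_2'}{2}.
\label{L}
\end{equation}
The operator $L$ commutes with $Z_1'Z_2'$, and
$4L^2=\Delta^2+A_s^2+2A_c\Delta\,Z_1'Z_2'$.

At $T=\pi/(2A_s)$ the first term of Eq.~(\ref{L}) produces a gate locally
equivalent to \textsc{CNOT}. The factor $e^{-iLT}$ equals $\pm1$ or
$\pm Z_1'Z_2'$, and so is local, if
$\Delta^2+A_s^2\pm2A_c\Delta=16n_\pm^2A_s^2$ for integers $n_+>n_-\geq1$. With
$q^2=8(n_+^2+n_-^2)-1$, these two conditions are solved by
\begin{equation}
\cot\vartheta_0=\frac{4(n_+^2-n_-^2)}{q},\qquad A_s=\frac{\Delta}{q}.
\label{family}
\end{equation}
The condition for $n_-$ gives $\Delta>2A_c$, so the required tone exists. For
these circuits Eq.~(\ref{exactbound}) is attained with no error. For example,
$(n_+,n_-)=(15,3)$ gives $\omega^{xx}=0.1004\,\delta$, within $0.4\%$ of the
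coupling chosen in Ref.~\cite{RD}. The entangling pulse then has amplitude
$0.465\,\delta$ and lasts $67.6/\delta$. The FLICFORQ pulse on the same circuit
has amplitude $0.5\,\delta$ and lasts $125/\delta$.

How far do these conclusions extend? The lower bound is stable under small gate
errors. A Hermitian error generator of norm $\eta$ has $\|N\|_k\leq3\eta$, so
allowing such an error weakens Eq.~(\ref{bound}) by at most $3\eta$. On the
other hand, the $O(1)$ overhead comes from an existence proof, and we have not
estimated its size. It includes the one-qubit gates, whose duration matters
when $g/\delta$ is not very small. All our statements concern Eq.~(\ref{H}),
which omits counter-rotating terms and higher circuit levels. The latter can
change the ranking of gates in transmons\cite{Machino}. Within the model, we
have not found the exact leading time for every gate. For $i$\textsc{SWAP} at
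equal amplitudes, and for \textsc{SWAP} at equal amplitudes below $\delta/2$,
we have only the bracket (iv).

The optimal pulses need no hardware beyond that of FLICFORQ, and the qubits
stay at their optimal bias throughout. For \textsc{CNOT} and \textsc{SWAP} at
equal amplitudes, the entangling signal is the same tone on both qubits, so one
shared control line can carry it at the speed allowed to two independent lines.
In a larger register, Eq.~(\ref{cnot}) gives the conditional-phase rate of an
isolated pair as a smooth function of the tone frequency, which leaves room to
avoid the transitions of its neighbors. Whether spectator qubits can be used to
exceed the two-qubit limit is a question we leave open.

\begin{thebibliography}{99}
\bibitem{note1}In the Bell basis with suitable phases, local gates are the
matrices of $SO(4)$ and the $\sigma_1^a\sigma_2^a$ span the real traceless
diagonal matrices\cite{Weyl}. For $U\in SU(4)$, the symmetric unitary matrix
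$UU^T$ can be written near any instant as $e^{-2iM}$, with $M(t)$ real,
symmetric and analytic. Rellich's theorem gives $M=KDK^T$, with $K\in SO(4)$
and diagonal $D$ both analytic. Shifting one entry of $D$ by a multiple of
$\pi$ makes it traceless. Then $K'=e^{iD}K^TU$ is unitary and orthogonal with
unit determinant, and so lies in $SO(4)$.
\end{thebibliography}

\end{document}
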